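\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newtheorem*{rexample}{Running example}
\newcommand{\CC}{\mathcal C}
\DeclareMathOperator{\vcd}{VC-dim}

\begin{document}

\centerline{\bf\Large Measurable proper sample compression}
\centerline{\bf\Large needs exponentially many examples}

\bigskip\medskip
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\footnotesize {\bf Abstract} We study sample compression schemes with a measurable
reconstruction map, the setting in which compression implies generalization. We construct
a Borel concept class of VC-dimension at most $d$ for which every such proper scheme keeps
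at least $2^{d/2}/\sqrt{d+1}-2$ examples, even with unlimited side information. Thus the
proper form of the sample compression conjecture fails, by an exponential margin, for
measurable schemes. More generally, if a scheme keeps $k$ examples and outputs a Boolean
combination of $t$ concepts, then $kt$ obeys the same bound, and this is optimal up to the
constant in the exponent. The conjecture for arbitrary reconstruction maps remains open.}

\section{Introduction}

A sample compression scheme for a concept class $\CC$ selects a few examples from any
sample consistent with $\CC$ and rebuilds from them a hypothesis consistent with the whole
sample. The notion is due to Littlestone and Warmuth~\cite{LiWa}, who showed that such a
hypothesis generalizes. The \emph{sample compression conjecture} of Floyd and
Warmuth~\cite{FlWa} predicts that $O(d)$ examples are enough when $\CC$ has VC-dimension
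$d$. A scheme is \emph{proper} if the rebuilt hypothesis always belongs to $\CC$.

For several geometric families both forms of the problem are solved. Ample classes have
schemes of size $d$~\cite{MoWa}. Chepoi, Knauer, and Philibert~\cite{ChKnPh1} obtained the
same bound for oriented matroids and for complexes of uniform oriented matroids, by
completing them to ample classes of the same VC-dimension. As they point out, a completion
does not give a proper scheme. Proper schemes of size $d$ were later found for all
complexes of oriented matroids~\cite{ChKnPh2} and, without labels, for oriented
matroids~\cite{Ma}; see~\cite{BoHoMiRa} for balls in graphs. Completions cannot treat
arbitrary classes, since their VC-dimension may have to be exponential in
$d$~\cite{ChChHaMoYe}.

For arbitrary classes, Moran and Yehudayoff~\cite{MoYe} gave schemes of size $2^{O(d)}$.
Recently, Cai et al.~\cite{Cai} reduced the size to $O(d^2\log^2 d)$. Both schemes are
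improper: they output a majority vote, which may involve exponentially many concepts.
Chernikov~\cite{Che} proved that proper schemes of size $2^{O(d)}$ always exist. In the
other direction, unlabeled schemes may need more than $d$ examples~\cite{PaTa}, but to our
knowledge no superlinear lower bound has been published for binary classes, even for
proper schemes. This leaves the following question.

\begin{question}\label{q}
Do classes of VC-dimension $d$ have proper schemes of size $O(d)$, or at least of size
polynomial in $d$? Failing that, can polynomially many examples and polynomially many
voting concepts suffice?
\end{question}

On a continuous domain, the generalization bound of~\cite{LiWa} needs the reconstruction
map to be measurable. The schemes of~\cite{Cai,Che} reach infinite domains by compactness
arguments in the spirit of~\cite{BeLi}, which do not by themselves provide measurability;
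see~\cite{Ka} for a discussion of this issue. In this paper we answer Question~\ref{q}
negatively for measurable schemes. We construct a Borel class of VC-dimension at most $d$
such that every measurable scheme that keeps $k$ examples and outputs a Boolean combination
of $t$ concepts satisfies
\[
kt\ \ge\ \frac{2^{d/2}}{\sqrt{d+1}}-2
\]
(Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). The side information may range over
an infinite countable set. For $t=1$ this is an exponential lower bound for proper schemes,
of the same form as the upper bound of~\cite{Che}. For $k$ polynomial in $d$ it shows that
exponentially many voters are unavoidable. Our argument does not decide Question~\ref{q}
for finite classes, nor the conjecture of~\cite{FlWa}; we explain the obstacle in
Section~\ref{sec:discussion}.

The proof has two parts. First, we associate a concept with every clique of a chordal
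graph. The concept is correct on its own clique and is propagated outwards by a greedy
rule, which makes it err on the other cliques that will serve as samples. The resulting
class has only linearly many traces (Theorem~\ref{thm:chordal}). Second, we apply this to
a chordal graph formed by cosets in a compact group. There the Haar measure prevents a
clique from being recovered from a small part of it.

Three ingredients are borrowed. Representing a labeling by the first consistent member of
an ordered list is a standard device, used for instance in~\cite{Cai}. The parity argument
of Lemma~\ref{lem:cycle} comes from the theory of profinite trees~\cite{RiZa} and of
acyclic covers of hypergraphs~\cite{Ot}. The principle that a tree-like Borel structure may
have no measurable solution to a problem that is easy on trees is classical in descriptive
combinatorics~\cite{KeSoTo}.

\section{Preliminaries}

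\subsection{VC-dimension}
A \emph{concept class} on a set $X$ is a family $\CC$ of maps $X\to\{0,1\}$. Its
\emph{traces} on $Y\subseteq X$ are the restrictions of these maps to $Y$. A finite set $Y$
is \emph{shattered} if there are $2^{|Y|}$ traces on it, and $\vcd(\CC)$ is the maximum size
of a shattered set. The class is \emph{Borel} if $\CC=\{c_g: g\in G\}$, where $G$ and $X$
are standard Borel spaces and the map $(g,x)\mapsto c_g(x)$ is Borel. We write
$[n]=\{1,\dots,n\}$.

\subsection{Chordal graphs}
Our graphs are simple and may be infinite, but their cliques have bounded size. The empty
set is a clique. For a set $D$ of vertices, $N(D)$ is the set of vertices outside $D$ with a
neighbor in $D$, and $N[y]=N(y)\cup\{y\}$. A graph is \emph{chordal} if it has no induced
cycle of length at least four.

Every finite chordal graph has a \emph{clique tree}~\cite{Ga}. This is a tree with a clique
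$B_p$ attached to each node $p$, such that every clique of the graph lies in some $B_p$ and
the following holds: if $p$ is on the path between nodes $q$ and $q'$, ends included, then
every path of the graph from $B_q$ to $B_{q'}$ meets $B_p$. We also use a standard fact.

\begin{lemma}\label{lem:common}
Let $D$ be a nonempty connected set of vertices of a chordal graph and let
$Q\subseteq N(D)$ be a clique. Then some vertex of $D$ is adjacent to all of $Q$.
\end{lemma}

\begin{proof}
Take $w\in D$ with the most neighbors in $Q$, and suppose that $z\in Q$ is not adjacent to
$w$. Let $w=w_0,\dots,w_\ell$ be a shortest path in $D$ from $w$ to a neighbor of $z$. If
$u\in Q$ is adjacent to $w$ but not to $w_\ell$, and $w_i$ is its last neighbor on the path,
then $u,w_i,\dots,w_\ell,z$ is an induced cycle of length at least four. Hence $w_\ell$ is
adjacent to $z$ and to all neighbors of $w$ in $Q$, contrary to the choice of $w$.
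\end{proof}

\begin{definition}
An \emph{$n$-typed graph} is a chordal graph in which every vertex $v$ has a \emph{type}
$J(v)\subseteq[n]$, and adjacent vertices have distinct types. The \emph{states} are
$1<2<\dots<n<\infty$. A state $s$ gives to a vertex $v$ the label $0$ if $s\in J(v)$, and
the label $1$ otherwise. A labeling of a clique is \emph{regular} if it is given by some
state, and its \emph{leader} is then the least such state.
\end{definition}

\begin{rexample}
Let $M$ be the union of the four triangles $x_1x_2x_3$, $y_1x_2x_3$, $y_1y_2x_3$, and
$x_1z_2z_3$. Giving the type $\{i\}$ to each vertex with subscript $i$ makes $M$ a $3$-typed
graph. The labeling of $\{x_1\}$ by $1$ has leader $2$.
\end{rexample}

\subsection{Sample compression schemes}
A \emph{sample} is a finite labeled subset of $X$. It is \emph{realizable} if some concept
of $\CC$ agrees with it.

\begin{definition}
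A \emph{scheme of kernel size $k$} for $\CC$ consists of a countable set $I$ of \emph{tags}
and a \emph{reconstructor} $\beta$, which assigns a map $\beta(T,i):X\to\{0,1\}$ to each
sequence $T$ of at most $k$ labeled points and each $i\in I$. For every realizable sample
there must be a sequence $T$ taken from the sample and a tag $i$ such that $\beta(T,i)$
agrees with the sample. The scheme
\begin{itemize}
\item is \emph{proper} if every $\beta(T,i)$ belongs to $\CC$;
\item has \emph{$t$ voters}, where $t\ge1$, if every $\beta(T,i)$ has the form
$x\mapsto f(c_1(x),\dots,c_t(x))$, where $c_1,\dots,c_t\in\CC$ and
$f:\{0,1\}^t\to\{0,1\}$ may depend on $T$ and $i$;
\item is \emph{measurable} if $(T,x)\mapsto\beta(T,i)(x)$ is universally measurable for each
$i\in I$.
\end{itemize}
\end{definition}

A proper scheme has one voter, and a Borel reconstructor is measurable. Nothing is assumed
about the way in which $T$ and $i$ are chosen.

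\section{Auxiliary results}

This section collects the facts about chordal graphs and about cosets that are needed for
the two theorems.

\subsection{Parents in chordal graphs}
Let $S$ be a clique of a chordal graph $\Gamma$. Let $\Gamma_S$ be obtained by adding a
\emph{root} $o$ adjacent exactly to $S$; this graph is again chordal. For a vertex
$y\notin S$ of $\Gamma$, let $K_S(y)$ be the component of $o$ in $\Gamma_S-N[y]$ and put
\[
P_S(y)=N(K_S(y)).
\]
The vertices of $P_S(y)$ are the \emph{parents} of $y$. Vertices of $S$ have no parents. By
definition,
\[
S\cap N(y)\subseteq P_S(y)\subseteq N(y).
\]
We omit the subscript $S$ when it is clear.

\begin{rexample}
For $S=\{x_1,x_2,x_3\}$ we have $P(y_1)=\{x_2,x_3\}$, $P(y_2)=\{y_1,x_3\}$, and
$P(z_2)=P(z_3)=\{x_1\}$.
\end{rexample}

\begin{lemma}\label{lem:parents}
Let $y\notin S$. Then the following hold:
\begin{itemize}
\item[(i)] $P(y)$ is a clique;
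\item[(ii)] if $z\in N(y)\setminus P(y)$, then $z\notin S$ and $K(y)\subseteq K(z)$;
\item[(iii)] if $z\in P(y)\setminus S$, then $y\notin P(z)$ and $K(z)\subseteq K(y)$.
\end{itemize}
Moreover, every clique $Q\not\subseteq S$ contains a vertex $y\notin S$ such that each
$z\in Q$ either belongs to $P(y)$, or lies outside $S$ and satisfies $P(z)=P(y)$.
\end{lemma}

\begin{proof}
(i): Suppose two parents of $y$ are not adjacent. A shortest path between them through
$K(y)$ forms with $y$ an induced cycle of length at least four.

(ii): The vertex $z$ is not in $K(y)$ and has no neighbor there. So $z$ is not adjacent to
$o$, and $K(y)$ is a connected set that contains $o$ and misses $N[z]$.

(iii): Suppose $y\in P(z)$. The set $K(y)\cup K(z)$ is connected, misses $y$ and $z$, and
contains a neighbor of each of them. By Lemma~\ref{lem:common} it contains a common neighbor
of $y$ and $z$. This is impossible, since $K(y)$ misses $N[y]$ and $K(z)$ misses $N[z]$. Thus
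$y\notin P(z)$, and (ii) gives $K(z)\subseteq K(y)$.

For the last assertion, choose $y\in Q\setminus S$ with $K(y)$ maximal under inclusion. If
$z\in Q\setminus P(y)$ and $z\ne y$, then (ii) gives $z\notin S$ and $K(z)=K(y)$, whence
$P(z)=P(y)$.
\end{proof}

The next lemma justifies induction along the parent relation in infinite graphs.

\begin{lemma}\label{lem:finite}
There is no infinite sequence $y_0,y_1,\dots$ with $y_{m+1}\in P(y_m)$ for all $m$.
Consequently, every vertex has finitely many ancestors.
\end{lemma}

\begin{proof}
Suppose there is such a sequence, and write $K_m=K(y_m)$ and $P_m=P(y_m)$. The sets $K_m$
decrease by Lemma~\ref{lem:parents}(iii). If $v\in P_a\cap P_b$ and $a\le m\le b$, then
$v\notin K_a\supseteq K_m$ and $v$ has a neighbor in $K_b\subseteq K_m$, so $v\in P_m$.

Let $F$ be the set of vertices that belong to infinitely many $P_m$. Each of them belongs to
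all $P_m$ with $m$ large. Hence $F$ is a clique, so it is finite. After discarding initial
terms of the sequence, we may assume that $F\subseteq P_0$.

Since $y_1\in P_0$, there is a path from $y_1$ to $o$ whose other vertices lie in $K_0$. For
$m\ge1$ the set $K_m\subseteq K_1$ misses $N[y_1]$, so $y_1\notin K_m\cup P_m$. In particular
$y_1\notin F$, and the path avoids $F$. On the other hand, the path starts outside $K_m$ and
ends in $K_m$, so it meets $P_m$ for every $m\ge1$. One of its vertices therefore lies in
infinitely many $P_m$, a contradiction. The second assertion follows from K\H{o}nig's lemma,
because every set of parents is finite.
\end{proof}

We now compare the parents defined by two different cliques.

\begin{lemma}\label{lem:compare}
Let $S$ and $F$ be cliques, let $U$ be a component of $\Gamma-F$ disjoint from $S$, and let
$y\in U$. Then $P_S(y)\subseteq P_F(y)$, and every $z\in P_F(y)\setminus P_S(y)$ lies outside
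$S$ and satisfies $P_S(z)=P_S(y)$.
\end{lemma}

\begin{proof}
Let $v\in U$. In $\Gamma_S$, all neighbors of vertices of $U$ lie in $U\cup F$. We
distinguish two cases.

\emph{Case 1: $K_S(v)$ meets $F$.} Then $D=K_S(v)\setminus\{o\}$ is the component of
$\Gamma-N[v]$ containing the nonempty clique $S\setminus N[v]$. It also contains the nonempty
clique $F\setminus N[v]$. Every vertex of $S$ or of $F$ that is adjacent to $v$ thus has a
neighbor in $D$. Hence $P_S(v)$ and $P_F(v)$ both equal the neighborhood of $D$ in $\Gamma$.

\emph{Case 2: $K_S(v)$ misses $F$.} Then it also misses $U$, and no vertex of $U$ has a
neighbor in it. Hence $P_S(v)\subseteq F\cap N(v)\subseteq P_F(v)$.

Taking $v=y$ proves the inclusion. Now let $z\in P_F(y)\setminus P_S(y)$. By
Lemma~\ref{lem:parents}(ii), $z\notin S$ and $K_S(y)\subseteq K_S(z)$. If $y\notin P_S(z)$,
the same lemma gives the reverse inclusion, and we are done.

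Suppose instead that $y\in P_S(z)$. Then $K_S(z)$ contains a neighbor of $y$. It therefore
meets $U\cup F$, and being connected and containing $o$, it meets $F$. Since $K_S(z)$ misses
$N[z]$, we have $z\notin F$, and so $z\in U$. Case~1 with $v=z$ gives $y\in P_S(z)=P_F(z)$. As
$z\in P_F(y)\setminus F$, this contradicts Lemma~\ref{lem:parents}(iii) for the clique $F$.
\end{proof}

\subsection{Cosets in a free pro-2 group}\label{sub:cosets}
Let $N_0$ be the free group on $a_1,\dots,a_n$, and let $N_{m+1}$ be the subgroup generated
by the squares of the elements of $N_m$. Each $N_m$ is preserved by all endomorphisms of
$N_0$. By induction it is finitely generated and of finite index, since a finitely
generated group of exponent two is finite. Put
\[
G_m=N_0/N_m\qquad\text{and}\qquad G=\varprojlim G_m .
\]
Then $G$ is a compact metrizable group. We denote its Haar probability measure by $\mu$. The
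homomorphism $N_0\to\mathbb Z$ that counts the occurrences of $a_j$ with their signs maps
$N_m$ onto $2^m\mathbb Z$. Hence every $a_j$ has infinite order in $G$.

For $J\subseteq[n]$, let $H_J$ be the closed subgroup of $G$ generated by the $a_j$ with
$j\notin J$. In particular $H_{[n]}=\{1\}$. The endomorphism of $N_0$ that kills the $a_j$ with
$j\in J$ and fixes the other generators extends to a continuous endomorphism $\rho_J$ of $G$,
whose set of fixed points is $H_J$. Since $\rho_J\rho_{J'}=\rho_{J\cup J'}$, we obtain
\begin{equation}\label{eq:meet}
H_J\cap H_{J'}=H_{J\cup J'} .
\end{equation}
Also $a_j\in H_J$ if and only if $j\notin J$, so the subgroups $H_J$ are distinct. We call
$gH_J$ a \emph{standard coset of type $J$}. By~\eqref{eq:meet}, a nonempty intersection of
standard cosets is a standard coset, whose type is the union of their types.

\begin{lemma}\label{lem:cycle}
Let $V_1,\dots,V_p$, with $p\ge3$, be standard cosets such that cyclically consecutive ones
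intersect. Then $V_1$ meets $V_2\cap V_p$, or $V_1$ meets some $V_i$ with $2<i<p$.
\end{lemma}

\begin{proof}
Suppose not. By compactness there is $m$ such that the images $\bar V_i$ in $G_m$ satisfy
\[
\bar V_1\cap\bar V_2\cap\bar V_p=\varnothing\qquad\text{and}\qquad
\bar V_1\cap\bar V_i=\varnothing\ \text{ for }2<i<p .
\]
Choose $g_i\in V_i\cap V_{i+1}$, with indices modulo $p$. If $V_i$ has type $J_i$, then
$g_{i-1}^{-1}g_i\in H_{J_i}$. Choose a word $w_i$ in the generators of $H_{J_i}$ that has the
same image as $g_{i-1}^{-1}g_i$ in $G_{m+1}$. Then $w_1\cdots w_p\in N_{m+1}$.

Consider the Cayley multigraph of $G_m$, with an edge from $h$ to $ha_j$ for each $h$ and $j$.
Reading $w_1,\dots,w_p$ from $\bar g_0$, we obtain walks $W_1,\dots,W_p$, where $W_i$ goes
from $\bar g_{i-1}$ to $\bar g_i$ inside $\bar V_i$. Each element of $N_m$ defines a closed
walk at $\bar g_0$. Recording the parity of the number of times it uses each edge is a
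homomorphism from $N_m$ to a group of exponent two, so it vanishes on $N_{m+1}$. Hence
$W_1,\dots,W_p$ together use every edge an even number of times.

The walk $W_1$ starts in $\bar V_1\cap\bar V_p$ and ends in the disjoint set
$\bar V_1\cap\bar V_2$. So some edge with exactly one end in $\bar V_1\cap\bar V_2$ is used by
$W_1$ an odd number of times. This edge is also used by some $W_i$ with $i\neq1$, and then both
its ends lie in $\bar V_1\cap\bar V_i$. This forces $i\in\{2,p\}$. It therefore has two ends or
no end in $\bar V_1\cap\bar V_2$, a contradiction.
\end{proof}

Let $\Gamma_n$ be the graph whose vertices are the standard cosets, two distinct cosets being
adjacent if they intersect.

\begin{proposition}\label{prop:cosets}
The graph $\Gamma_n$ is an $n$-typed graph, and the cosets of any clique of $\Gamma_n$ have a
common element.
\end{proposition}

\begin{proof}
Distinct cosets of the same type are disjoint, so adjacent vertices have distinct types.
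Lemma~\ref{lem:cycle} with $p\ge4$ excludes induced cycles of length $p$. With $p=3$ it shows
that three pairwise intersecting standard cosets have a common element. In a larger clique we
may therefore replace two cosets by their intersection, which is standard and meets all the
others, and conclude by induction.
\end{proof}

\section{Concept classes of chordal graphs}

Let $\Gamma$ be an $n$-typed graph and let $S$ be a clique. We define a labeling $c_S$ of the
vertices by induction along the parent relation, as allowed by Lemma~\ref{lem:finite}:
\begin{itemize}
\item every vertex of $S$ has label $1$;
\item a vertex $y\notin S$ receives the label given to it by the leader of the restriction of
$c_S$ to $P_S(y)$.
\end{itemize}
We denote this leader by $s_S(y)$. To have a definition in all cases we set
$s_S(y)=\infty$ if the restriction is not regular, but Lemma~\ref{lem:regular} shows that this
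never happens.

\begin{rexample}
Let $S=\{x_1,x_2,x_3\}$. Then $s_S(y_1)=s_S(y_2)=1$ and $s_S(z_2)=s_S(z_3)=2$. So $c_S$
vanishes exactly at $y_1$ and $z_2$, and $S$ is the only triangle of $M$ on which $c_S$ is
identically $1$.
\end{rexample}

In this section we establish the following bound.

\begin{theorem}\label{thm:chordal}
Let $\Gamma$ be an $n$-typed graph. The class of all labelings $c_S$, where $S$ is a clique
of $\Gamma$, has at most $2r(n+1)^2$ traces on any $r\ge1$ vertices.
\end{theorem}

We first show that each clique carries one of only $n+1$ labelings. We then show that the
labeling of a clique determines all labels behind it. Finally, two cliques of a clique tree
turn out to be enough to determine a trace.

\subsection{Labelings of cliques}

\begin{lemma}\label{lem:regular}
The restriction of $c_S$ to every clique $Q$ is regular. If $Q\not\subseteq S$, it is given
by the state $s_S(y)$ for some $y\in Q\setminus S$.
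\end{lemma}

\begin{proof}
If $Q\subseteq S$, the state $\infty$ gives the labeling. Otherwise, take $y\in Q\setminus S$
as in the last assertion of Lemma~\ref{lem:parents}, and assume for the moment that $c_S$ is
regular on $P_S(y)$. Then $s_S(y)$ gives the labels of the vertices of $P_S(y)$. Every other
$z\in Q$ has the same parents as $y$, so $s_S(z)=s_S(y)$. Thus $s_S(y)$ gives all labels
on $Q$.

It remains to see that $c_S$ is regular on $P_S(y)$ for every $y\notin S$. This follows by
induction along the parent relation. Indeed, apply the previous paragraph to the clique
$Q=P_S(y)$; the assumption made there concerns a parent of $y$.
\end{proof}

\begin{proposition}\label{prop:markov}
Let $F$ be a clique and let $U$ be a component of $\Gamma-F$. If two cliques $S$ and $S'$ are
disjoint from $U$, and $c_S=c_{S'}$ on $F$, then $c_S=c_{S'}$ on $U$.
\end{proposition}

\begin{proof}
Let $y\in U$. We claim that $s_S(y)$ is the leader of the restriction of $c_S$ to $P_F(y)$. By
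Lemma~\ref{lem:compare}, $P_F(y)$ consists of $P_S(y)$ and of vertices $z\notin S$ with
$s_S(z)=s_S(y)$. So $s_S(y)$ gives the labels on all of $P_F(y)$. No smaller state does, since
none gives the labels on the subset $P_S(y)$. This proves the claim.

Thus $c_S(y)$ is computed from the restriction of $c_S$ to $P_F(y)$ by a rule that does not
involve $S$, and the same rule applies to $S'$. Since $P_F(y)\subseteq U\cup F$, the
proposition follows by induction along the parent relation of $F$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:chordal}}
Fix a set $Y$ of $r$ vertices. It is enough to bound the number of traces on $Y$ that arise
from a finite family of cliques $S$.

We first reduce to a finite graph. Take a finite induced subgraph $\Gamma'$ that contains $Y$
and, for each clique $S$ of the family,
\begin{itemize}
\item the clique $S$ and all ancestors of the vertices of $Y$ with respect to $S$;
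\item for each vertex $y\notin S$ among $Y$ and these ancestors, and each $z\in P_S(y)$, the
vertices other than $o$ of a path from $o$ to $z$ with interior in $K_S(y)$.
\end{itemize}
Such a subgraph exists by Lemma~\ref{lem:finite}. Passing to $\Gamma'$ can only shrink
$K_S(y)$, and hence $P_S(y)$. The chosen paths guarantee that $P_S(y)$ is unchanged for $Y$ and
its ancestors. Hence the labelings $c_S$ computed in $\Gamma$ and in $\Gamma'$ agree on $Y$,
and we may assume that $\Gamma$ is finite.

Take a clique tree of $\Gamma$. For each $y\in Y$ choose a node $p_y$ with $y\in B_{p_y}$, and
let $R$ be the smallest subtree containing these nodes. Call a node of $R$ \emph{special} if it
is one of the $p_y$ or has degree at least three in $R$. There are fewer than $2r$ special
nodes, and they divide $R$ into fewer than $2r$ paths, which we call \emph{segments}. If $R$
is a single node, we regard it as one segment with equal ends. For each clique $S$, choose a
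node $p_S$ with $S\subseteq B_{p_S}$, and assign to $S$ a segment containing the node of $R$
nearest to $p_S$.

Fix a segment, with ends $p$ and $q$, and let $y\in Y$. The node $p_y$ is not an interior node
of the segment. By symmetry assume that it is at least as close to $p$ as to $q$. For every
clique $S$ assigned to this segment, $p$ lies on the path between $p_S$ and $p_y$. Hence either
$y\in B_p$, or the component of $\Gamma-B_p$ containing $y$ is disjoint from all these cliques
$S$. In both cases, by Proposition~\ref{prop:markov}, the label $c_S(y)$ is determined by the
restriction of $c_S$ to $B_p$.

So the trace of $c_S$ on $Y$ is determined by the segment of $S$ and by the restrictions of
$c_S$ to the two cliques at its ends. By Lemma~\ref{lem:regular}, each of these restrictions
has at most $n+1$ possible values. This gives at most $2r(n+1)^2$ traces. \qed

\section{The lower bound}

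We can now state the main result.

\begin{theorem}\label{thm:main}
For every $n\ge1$ there is a Borel class $\CC_n$ on a compact metric space with the following
properties:
\begin{itemize}
\item[(i)] $\CC_n$ has at most $2r(n+1)^2$ traces on any $r\ge1$ points;
\item[(ii)] every measurable scheme for $\CC_n$ of kernel size $k$ with $t$ voters satisfies
$kt\ge n$.
\end{itemize}
\end{theorem}

We use the group $G$ and the graph $\Gamma_n$ of Subsection~\ref{sub:cosets}. The vertex set
of $\Gamma_n$ is the disjoint union of the compact metrizable spaces $G/H_J$. Let $X$ be this
space together with one isolated point $*$. For $g\in G$, the cosets containing $g$ form a
clique
\[
S_g=\{gH_J: J\subseteq[n]\}.
\]
Let $c_g$ be the labeling $c_{S_g}$, extended by $c_g(*)=0$, and put $\CC_n=\{c_g:g\in G\}$.
Property~(i) is immediate from Theorem~\ref{thm:chordal}.

\subsection{Two properties of the class}
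The concept $c_g$ is identically $1$ on $S_g$. The other concepts all err there, in a
prescribed way.

\begin{lemma}\label{lem:err}
If $h\ne g$, then there is $j\in[n]$ such that, for all $J\subseteq[n]$, we have
$c_h(gH_J)=0$ if and only if $j\in J$.
\end{lemma}

\begin{proof}
Put $S=S_h$. The coset $\{g\}$ is not in $S$, so $S_g\not\subseteq S$. By
Lemma~\ref{lem:regular}, $c_h$ is given on $S_g$ by the state $s_S(y)$ of some $y\notin S$. We
must show that this state is not $\infty$.

Put $P=P_S(y)$. We claim that the types of the vertices of $P$ do not cover $[n]$. The coset
$\{h\}$ is disjoint from $y$. So $D=K_S(y)\setminus\{o\}$ is nonempty, it is the component of
$\Gamma_n-N[y]$ containing $S\setminus N[y]$, and $P$ is its neighborhood in $\Gamma_n$. By
Lemma~\ref{lem:common}, some $w\in D$ is adjacent to all of $P$. Suppose that the types in $P$
cover $[n]$. By~\eqref{eq:meet}, the cosets of $P$ then have at most one common element.
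Proposition~\ref{prop:cosets}, applied to the cliques $P\cup\{y\}$ and $P\cup\{w\}$, shows that
this element exists and belongs to both $y$ and $w$. This contradicts $w\notin N[y]$, and the
claim follows.

If $c_h$ is identically $1$ on $P$, then any index not covered by the types in $P$ is a finite
state giving this labeling. Otherwise the labeling of $P$, which is regular, is not given by
$\infty$. In both cases its leader is finite.
\end{proof}

\begin{lemma}\label{lem:borel}
The class $\CC_n$ is Borel.
\end{lemma}

\begin{proof}
The pairs of intersecting cosets form a closed set, being a finite union of continuous images
of $G$. The relation $g\in y$ is closed as well. A coset $z$ is a parent of $y$ with respect
to $S_g$ if and only if $g\notin y$, $z\ne y$, $z$ meets $y$, and there are cosets
$v_0,\dots,v_\ell=z$ such that $g\in v_0$, consecutive ones intersect, and
$v_0,\dots,v_{\ell-1}$ are disjoint from $y$. For fixed $\ell$ these are finitely many open or
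closed conditions in a compact metric space. They define a $\sigma$-compact set, and the
projection of this set is $\sigma$-compact. Hence the set of such triples $(g,y,z)$ is Borel.

A vertex has at most one parent of each type. So, for each $J$, the partial map sending $(g,y)$
to the parent of type $J$ has a Borel graph. It is therefore a Borel map with a Borel
domain~\cite[Theorems~14.12 and~15.1]{Ke}.

Now record the finite sequences of types along which one can iterate these maps from $y$, and
for each of them record whether the coset reached contains $g$. By Lemma~\ref{lem:finite} this
record is finite. It is thus a Borel function of $(g,y)$ with countably many values. Together
with the type of $y$, it determines $c_g(y)$ by the recursion defining $c_{S_g}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
It remains to prove (ii). Suppose that $\beta$ is the reconstructor of a measurable scheme of
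kernel size $k$ with $t$ voters, where $kt<n$. For $g\in G$, let $Z_g$ be the sample consisting
of the points $gH_J$ with $1\le|J|\le t$, labeled $1$, and of the point $*$, labeled $0$. It is
realized by $c_g$.

First, \emph{a hypothesis of the form $f(c_{h_1},\dots,c_{h_t})$ agrees with $Z_g$ for at most
$t$ elements $g$.} Indeed, let $g\notin\{h_1,\dots,h_t\}$. Let $j_1,\dots,j_t$ be the indices
given by Lemma~\ref{lem:err} for $h_1,\dots,h_t$, and put $J=\{j_1,\dots,j_t\}$. All of
$c_{h_1},\dots,c_{h_t}$ vanish both at $gH_J$ and at $*$. So the hypothesis takes the same value
at these two points, whereas their labels in $Z_g$ differ.

Call a \emph{format} a tag $i$ together with a sequence of at most $k$ symbols, each of which
is $*$ or a type $J$ with $1\le|J|\le t$. There are countably many formats. For a fixed format,
let $T(g)$ be the corresponding sequence of labeled points of $Z_g$, and put
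\[
A=\{g\in G:\ \beta(T(g),i)\text{ agrees with }Z_g\}.
\]
The maps $g\mapsto gH_J$ are continuous and the scheme is measurable, so $A$ is
$\mu$-measurable.

The types in the format cover at most $kt<n$ indices. Choose an index $j$ that belongs to none
of them. Then $a_j\in H_J$ for every type $J$ in the format, and hence $T(ga_j^m)=T(g)$ for all
$g$ and $m$. The elements $ga_j^m$ are distinct, because $a_j$ has infinite order, and they all
lead to the same hypothesis. By the first step, at most $t$ of them belong to $A$. Since $\mu$
is invariant under right translations, for every $L\ge1$ we get
\[
L\,\mu(A)=\int_G\ \sum_{m=1}^{L}\mathbf 1_A(ga_j^m)\,d\mu(g)\le t .
\]
Therefore $\mu(A)=0$. By the definition of a scheme, the sets $A$ of the countably many formats
cover $G$. This contradicts $\mu(G)=1$. \qed

\begin{corollary}\label{cor:main}
For every $d\ge5$ there is a Borel class of VC-dimension at most $d$ for which every measurable
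scheme of kernel size $k$ with $t$ voters satisfies
\[
kt\ge 2^{d/2}/\sqrt{d+1}-2 .
\]
In particular, its measurable proper schemes have kernel size $2^{\Omega(d)}$. Conversely, every
Borel class of VC-dimension $d$ has a measurable scheme with $kt\le2^{O(d)}$.
\end{corollary}

\begin{proof}
Let $n\ge1$ be the largest integer with $(d+1)(n+1)^2<2^d$. Then $n\ge2^{d/2}/\sqrt{d+1}-2$. By
Theorem~\ref{thm:main}(i), $\CC_n$ has fewer than $2^{d+1}$ traces on any $d+1$ points, so
$\vcd(\CC_n)\le d$. Now apply Theorem~\ref{thm:main}(ii).

For the converse we use the scheme of~\cite{MoYe}. It starts from any fixed rule assigning a
consistent concept to each realizable sample of size $O(d)$. It keeps $2^{O(d)}$ examples,
applies the rule to $2^{O(d)}$ subsequences specified by the tag, and outputs the majority vote.
For a Borel class, the Jankov--von Neumann theorem~\cite[Theorem~18.1]{Ke} provides a
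universally measurable rule. The resulting scheme is measurable.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have shown that, for measurable schemes, the worst-case value of the product of the number of
examples and the number of voters is $2^{\Theta(d)}$. In particular, a measurable scheme of
polynomial kernel size must in general combine exponentially many concepts, whatever the rule
used to combine them.

The classes $\CC_n$ are also far from ample ones. If $h=ga_j$, then $S_h$ contains every $gH_J$
with $j\notin J$, so the index given by Lemma~\ref{lem:err} is $j$ itself. Hence the concepts
$c_{ga_1},\dots,c_{ga_n}$ take all $2^n$ combinations of values on $S_g$. An ample class of
VC-dimension $D$ has dual VC-dimension at most $2D+1$~\cite{ChChHaMoYe}. So every ample class
containing the traces of $\CC_n$ on $S_g$ has VC-dimension at least $(n-1)/2$, while
$\vcd(\CC_n)=O(\log n)$.

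Measurability cannot be dropped from our argument. For fixed $t$, each sample $Z_g$ is realized
by $c_g$ alone, and such samples can always be compressed by a non-constructive choice. The proof
uses the usual polynomial form of the Sauer--Shelah lemma~\cite{Sm}.

\begin{proposition}\label{prop:hall}
Let $\CC$ have VC-dimension $d$. Consider a family of samples, each realized by exactly one
concept, distinct samples being realized by distinct concepts. Then one can assign to these
samples pairwise distinct subsamples of size at most $d$.
\end{proposition}

\begin{proof}
For a sample $T$, let $\chi_T:\CC\to\mathbb R$ be the indicator function of the concepts that
agree with $T$. If $|T|>d$, some labeling of the points of $T$ is not realized. Hence a product
over $z\in T$ of factors $\chi_{\{z\}}$ or $1-\chi_{\{z\}}$ vanishes identically. Expanding it
expresses $\chi_T$ as a linear combination of functions $\chi_{T'}$ with $T'\subsetneq T$. Thus,
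for every sample $Z$, the function $\chi_Z$ is spanned by the $\chi_T$ with $T\subseteq Z$ and
$|T|\le d$.

For the samples $Z$ of the family, the functions $\chi_Z$ are linearly independent. So any $p$ of
these samples have together at least $p$ subsamples of size at most $d$. Hall's theorem for
arbitrary families of finite sets~\cite{Ha} completes the proof.
\end{proof}

A finite counterexample must therefore use concepts that realize many of the hard samples at once.
On the other hand, the proof of Theorem~\ref{thm:main} needs only dependent choice. In Solovay's
model~\cite{So}, where every subset of $G$ is $\mu$-measurable, the theorem holds for all schemes.
Hence, if an inaccessible cardinal is consistent, no subexponential bound for proper schemes on
arbitrary domains can be proved in $\mathrm{ZF}+\mathrm{DC}$.

Two questions remain. Is there a \emph{finite} class whose proper schemes need superpolynomially
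many examples? And does every Borel class of VC-dimension $d$ have a measurable scheme of kernel
size $O(d)$ when the hypotheses are unrestricted?

\end{document}
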